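\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pr}[1]{\mathbb{P}^{#1}}
\newcommand{\A}{\mathcal{A}_1}
\newcommand{\Se}{\mathcal{S}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\NE}{\operatorname{NE}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ph}{\varphi}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\noindent\bfseries\Large Extremal classes and effective curves in toric varieties}

\bigskip\bigskip

\noindent Let $X$ be a smooth projective toric variety, $\A(X)$ its lattice of numerical classes of 1-cycles, and $\Se(X)\subset\A(X)$ the semigroup of classes of effective 1-cycles. The cone $\NE(X)$ spanned by $\Se(X)$ is polyhedral \cite{reid}, and the primitive vectors on its edges are the \emph{extremal classes}. C.~Casagrande \cite[theorem 4.1]{cas} proved that $\Se(X)$ is generated by the \emph{contractible classes}, those which can be contracted by a toric morphism to a possibly non-projective variety. (She states this for all lattice points of $\NE(X)$; see the remark at the end of section~1.) On a surface the two kinds of classes coincide. She asked whether the theorem can be sharpened, in every dimension, to generation by extremal classes.

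We answer this question in the negative. Extremal classes need not even generate $\A(X)$ as a group, and we determine the possible values of the finite group
\[ Q(X)=\A(X)\,/\,(\text{subgroup generated by the extremal classes}). \]

\noindent\textbf{Theorem \ref{main}.} \emph{For every $n\geq3$ and every finite abelian group $G$, there is a smooth projective toric variety $X$ of dimension $n$ with $Q(X)\simeq G$.}

\smallskip

The range of dimensions is optimal. It follows that, already for threefolds, there is no fixed integer $m>0$ such that $m$ times every effective class is a sum of extremal classes. The Fano condition does not help: \emph{for every $m$ there is a toric Fano manifold whose index is prime to $m$, while all its extremal rays have length divisible by $m$} (corollary~\ref{fano}). We also give a small explicit counterexample, a threefold with Picard number~8 (proposition~\ref{eight}). In the positive direction, \emph{extremal classes always generate $\Se(X)$ after finitely many blow-ups of fixed points} (proposition~\ref{blow}).

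We then ask what remains of Casagrande's theorem without projectivity. She showed that contractible classes may fail to span $\NE(X)$, and that primitive relations can replace them if one smooth blow-up makes $X$ projective \cite[corollary 5.6]{cas}. She left open whether primitive relations always span $\NE(X)$; this problem is taken up in the last section of \cite{cvr}. We prove that \emph{in every dimension $n\geq5$ there is a smooth complete toric variety whose Mori cone is not spanned by primitive relations} (theorem~\ref{five}). Moreover, \emph{there is a smooth complete toric variety with no contractible class at all} (theorem~\ref{none}). This answers a question of O.~Fujino and H.~Sato \cite[question 1.6]{fs7}. They had found a singular example \cite{fs7}, and a smooth fivefold whose only elementary contractions are flopping contractions \cite{fs5}.

Three known ideas are used. The cyclic inequalities on a twisted prism come from the classical non-projective threefold of \cite[page 85]{oda}; Fujino and Payne \cite{fp} used inequalities of this kind to rule out nef divisors. We perturb many such prisms to get projective fans with very few nef divisors. In section~5 we use staircase triangulations defined by locally acyclic orientations, a method of F.~Santos \cite{santos} which also underlies \cite{fs5,fs7}. Finally, we use the fans of Bier spheres \cite{jtz}.

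Section~1 collects standard facts and section~2 contains the explicit threefold. In section~3 we show how to push prescribed curves into the interior of the Mori cone. The main theorem is proved in section~4, and section~5 deals with non-projective varieties.

\section{Preliminaries}

Our general reference is \cite{cls}. Let $X$ be a smooth complete toric variety, with fan $\Sigma_X$ in $N_\R$, and let $M$ be the lattice dual to $N$. A \emph{generator} is the primitive vector of a ray, and a \emph{wall} is a cone of codimension one. We write $V(\sigma)$ for the orbit closure of a cone $\sigma$.

The group $\A(X)$ is the lattice of integral relations $\sum c_xx=0$ among the generators, with $c_x$ the degree of $V(x)$. When a relation is written as an equality, the positive terms are on the left. The class of a wall is the relation among the generators of the two adjacent maximal cones, with coefficient 1 at the two generators outside the wall. These classes are primitive and generate $\Se(X)$. So, if $X$ is projective, every extremal class is the class of a wall. A relation whose negative terms span a cone of $\Sigma_X$ lies in $\NE(X)$ \cite[lemma 1.4]{cas}.

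We identify a divisor $\sum d_xV(x)$ with the function $\ph$ which is linear on each cone and satisfies $\ph(x)=d_x$. Its degree on a relation is $\sum c_x\ph(x)$. It is nef if and only if $\ph$ is \emph{sublinear}, that is, convex and positively homogeneous.

\begin{prop}[{\cite[theorem 11.1.9]{cls}}]\label{res}
A projective fan has a smooth projective refinement containing all its smooth cones.
\end{prop}

\begin{prop}[{\cite[proposition 2.1]{fst}}]\label{pres}
If $X$ is a smooth complete toric threefold, $\A(X)$ is presented by the classes $[z,y]$ of the walls $\langle z,y\rangle$ and the relations
\[ \sum_{y:\ \langle z,y\rangle\text{ a wall}}\mu(y)\,[z,y]=0, \]
where $z$ is a generator and $\mu\in M$ vanishes at $z$.
\end{prop}

A \emph{primitive collection} is a minimal set $P$ of generators not spanning a cone. Its \emph{primitive relation} is $\sum_{p\in P}p=\sum_{y\in P^-}c_yy$, where $c_y>0$ and $P^-$ spans a cone. Its \emph{degree} is the degree of $-K_X$.

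\begin{teo}[C.~Casagrande {\cite[theorem 2.2]{cas}}]\label{contr}
A contractible class is the class of a wall and is a primitive relation. If $L$ is a set of generators disjoint from $P\cup P^-$ and $P^-\cup L$ spans a cone, then $(P\smallsetminus\{p\})\cup P^-\cup L$ spans a cone for every $p\in P$.
\end{teo}

\noindent\emph{Remark:} theorem 4.1 of \cite{cas} has to be read as a statement on $\Se(X)$, which is what its proof treats, because $\A(X)\cap\NE(X)$ can be larger. Indeed, blow up the four fixed points of $\pr1\times\pr1$. The four invariant lines become disjoint $(-2)$-curves $C_i$, and $\eta=\frac12\sum C_i$ is an integral class. Since $\eta\cdot C_i=-1$, an effective cycle of class $\eta$ would contain every $C_i$, which is impossible by degree. Our counterexamples concern effective classes, so they answer the question in either reading.

\section{A threefold with Picard number 8}

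\begin{prop}\label{eight}
There is a smooth projective toric threefold with Picard number $8$ containing a curve whose class is not a sum of extremal classes.
\end{prop}

\begin{proof}
Put $e_1=(1,0,0)$, $e_2=(0,1,0)$, $x=(1,1,0)$ and
\[ u=(2,0,-1),\quad v=(0,2,1),\quad p=(-1,-1,0),\quad q=(-1,-1,1). \]
The prism with vertical edges $[u,2e_1]$, $[2e_2,v]$, $[p,q]$ contains the origin in its interior. Subdivide its face $u,2e_1,v,2e_2$ at the centre $x$, and its other lateral faces by the diagonals $[u,q]$ and $[v,p]$. This gives a complete simplicial fan $\Sigma$. The walls inside the lateral faces have relations
\[ \alpha:\ 2e_1+p=u+q,\qquad \beta:\ 2e_2+q=v+p, \]
\[ \gamma:\ e_1+e_2=x,\qquad \delta:\ u+v=2x, \]
and $2\gamma=\alpha+\beta+\delta$.

The function equal to 1 on the boundary of the prism has degree zero on these walls and positive degree on the others. As $\alpha,\beta,\delta$ are independent, we can perturb it to have any small non-negative degrees on them. Taking all three positive shows that $\Sigma$ is projective. Taking the first two zero gives a nef $\Q$-divisor $H$ with $H\cdot\delta=2H\cdot\gamma>0$.

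The singular cones are $\langle u,p,q\rangle$, $\langle v,p,q\rangle$ and $\langle e_1,v,q\rangle$, of indices $2,2,3$. They are resolved by successive star subdivisions at the interior points $(0,-1,0)$, $(-1,0,1)$, $(0,1,1)$, $(0,0,1)$. We obtain a smooth projective threefold $X$ with 11 generators, to which we pull back $H$. The cones $\langle u,q\rangle$ and $\langle v,p\rangle$ survive, so $\alpha,\beta,\delta\in\NE(X)$. Hence $\gamma$ is not extremal.

The divisor $E=V(x)$ is $\pr1\times\pr1$, with rulings $\gamma$ and $\delta$, and $E\cdot\gamma=-1$. So any effective cycle of class $\gamma$ has a component $C\subset E$, of class $i\gamma+j\delta$ with integers $i,j\geq0$. From $H\cdot C\leq H\cdot\gamma$ we get $[C]=\gamma$. The rest of the cycle is numerically trivial, hence empty. Thus $\gamma$ is not a sum of two non-zero effective classes.
\end{proof}

\section{Curves in the interior of $\NE(X)$}

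Let $Y$ be a smooth projective toric threefold and $\Gamma$ a set of maximal cones of $\Sigma_Y$. A generator is \emph{special} if it lies in a cone of $\Gamma$. A wall is \emph{special} if both adjacent maximal cones are in $\Gamma$. Join two non-special generators when they span a cone, and let $\Lambda_0,\dots,\Lambda_s$ be the components of the resulting graph. Let $Z_j$ be the set of special generators which span a cone with some element of $\Lambda_j$.

\begin{teo}\label{interior}
Suppose that:

\noindent (a) every special generator lies in some $Z_j$;

\noindent (b) for $j\geq1$, the set $Z_0\cap Z_j$ contains elements $u,v,u+v,z$ with $u,v,z$ linearly independent.

\noindent Then there is a smooth projective toric threefold $X_0$ with $\Gamma\subset\Sigma_{X_0}$ and the following property. If $X$ is obtained from $X_0$ by successive blow-ups of fixed points and $\Gamma\subset\Sigma_X$, then the class of every special wall is in the interior of $\NE(X)$.
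\end{teo}

We first construct a system of segments which leaves almost no freedom to a convex function. Let $\ph_0$ be the function of an ample divisor on $Y$, chosen positive outside the origin. The polytope $\{\ph_0\leq1\}$ is simplicial, with vertices $x/\ph_0(x)$, and its face fan is $\Sigma_Y$. Cut off each non-special vertex by a plane close to it, and call the result $\nabla$. The new vertices are again called non-special. Then:
\begin{itemize}
\item each non-special vertex of $\nabla$ lies on exactly three facets;
\item a facet with a non-special vertex has at most two special vertices, and if it has two they are adjacent;
\item the components of the graph of non-special vertices of $\nabla$ correspond to the $\Lambda_j$, with the same sets $Z_j$ of special neighbours.
\end{itemize}
Fix a small $\varepsilon\in(0,\frac12)$. For adjacent vertices $v,w$ of $\nabla$, put
\[ a(v,w)=\begin{cases} v+\varepsilon(w-v)&\text{if $v$ is non-special,}\\ v&\text{if $v$ is special.}\end{cases} \]
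Let $\Omega$ be the set of these points. Its convex hull contains the origin in its interior.

Orient each facet counterclockwise, as seen from outside. A \emph{turn} is a triple $w,v,w'$ of consecutive vertices of a facet, in this order, with $v$ non-special. Its \emph{strut} is the segment $[a(v,w),a(w',v)]$. Each non-special point of $\Omega$ is an end of at most two struts.

\begin{lemma}\label{rigid}
Let $\ph$ be a sublinear function which is linear on the cone over every strut, but not linear on $N_\R$. Then there are a constant $c>0$ and a linear function $\ell$ such that $\ph=c+\ell$ on $\Omega$.
\end{lemma}

The lemma is proved at the end of the section.

\begin{proof}[Proof of theorem \ref{interior}]
We move the non-special points of $\Omega$ in two steps, and the struts move with their ends.

First, for every turn $w,v,w'$ in a facet $f$, move $a(v,w)$ slightly towards $a(v,w')$. It is now in the relative interior of $f$. Each non-special point is moved exactly once. So the points now lying in the plane of $f$ are those coming from the points $a(v,v^-)$, where $v$ runs over all vertices of $f$ and $v^-$ precedes $v$. Before the motion these lay on the boundary of $f$, at most two on any edge. Hence they are the vertices of a convex polygon, in the same cyclic order, both before and after the motion. The struts of $f$ are sides of this polygon.

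Therefore the struts are edges of the convex hull of the moved points, and the triangles of $\Gamma$ are facets of it. These faces contain no moved points except their vertices, so they persist under any further small motion of the non-special points.

Second, we make the cone over each strut smooth. Given a primitive $z_0\in N$, the pair $z_0,z$ is part of a basis exactly when $z$ is primitive in $N/\Z z_0\simeq\Z^2$. Such $z\in N$ have asymptotic density $6/\pi^2$ in the dilates $kU$ of any ball $U$. Since $6/\pi^2>1/2$, two such conditions can be met at once. We treat the non-special points one at a time. Each is joined by struts to at most two points already fixed, so we can replace it by a nearby point $z/k$ making the cones over those struts smooth.

Apply proposition~\ref{res} to the face fan of the resulting rational polytope. We get a smooth projective $X_0$ whose fan contains $\Gamma$ and the cones over the moved struts. Blow-ups of fixed points preserve two-dimensional cones. Hence every nef function on $X$ is linear on the cones over the moved struts.

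It suffices to prove the following claim. \emph{If the total motion is small enough, every sublinear, non-linear function which is linear on the cones over the moved struts has positive degree on all special walls.} These walls are then positive on every non-zero nef class of $X$, so they lie in the interior of $\NE(X)$.

Suppose the claim is false. Then there are motions tending to zero, corresponding functions $\ph_k$, and a special wall $\gamma$ with $\ph_k\cdot\gamma\leq0$. After scaling and adding a linear function, $\ph_k$ is the support function of a compact convex set of diameter 1 containing $0$. By Blaschke's selection theorem, a subsequence converges locally uniformly to a sublinear, non-linear function $\ph$. Linearity on the cone over a strut $[a,b]$ means $\ph(a+b)=\ph(a)+\ph(b)$, and this passes to the limit. By lemma~\ref{rigid}, $\ph=c\ph_0+\ell$ on the special generators, with $c>0$. The relation $\gamma$ involves only these generators, so $\ph\cdot\gamma=c\,\ph_0\cdot\gamma>0$. This is a contradiction.
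\end{proof}

\begin{proof}[Proof of lemma \ref{rigid}]
Let $v$ be a non-special vertex. Number its neighbours $w_i$, $i\in\Z/3$, so that $w_i,v,w_{i+1}$ is a turn in a facet $f_i$. Put $a_i=a(v,w_i)$ and $b_i=a(w_i,v)$, so that the three struts are $[a_i,b_{i+1}]$. Since $a_i$ is strictly between $v$ and $b_i$, we have $v=\lambda_ia_i-\mu_ib_i$ with $\lambda_i,\mu_i>0$. Thus the point
\[ o_i=\lambda_ia_i+\mu_{i+1}b_{i+1}=\lambda_{i+1}a_{i+1}+\mu_ib_i \]
is interior to the cone over the quadrilateral $q(f_i,v)$ with vertices $a_i$, $a_{i+1}$, $b_{i+1}$, $b_i$. The hypotheses give
\[ \ph(o_i)=\lambda_i\ph(a_i)+\mu_{i+1}\ph(b_{i+1})\leq\lambda_{i+1}\ph(a_{i+1})+\mu_i\ph(b_i). \]
The two sides have the same sum over $i$, so all three inequalities are equalities. Hence $\ph$ agrees with a linear function at the four vertices and at $o_i$. By convexity, $\ph$ is linear on the cone over $q(f_i,v)$.

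Let $f$ be a facet with a non-special vertex. Its non-special vertices are consecutive. For two adjacent ones $v,v'$, the quadrilaterals $q(f,v)$ and $q(f,v')$ have the common side $[a(v,v'),a(v',v)]$, and their interiors overlap. Every point of $\Omega\cap f$ is a vertex of one of these quadrilaterals. So $\ph$ agrees on $\Omega\cap f$ with a single linear function $\ell_f$.

Let $n_f$ be the linear function equal to 1 on $f$, and return to the vertex $v$. Both $\ell_{f_{i-1}}-\ell_{f_i}$ and $n_{f_{i-1}}-n_{f_i}$ vanish at $a_i$ and $b_i$. Hence
\[ \ell_{f_{i-1}}-\ell_{f_i}=c_i(n_{f_{i-1}}-n_{f_i}) \]
for some $c_i\in\R$. The three functions $n_{f_i}$ are independent, so summing over $i$ shows that the $c_i$ have a common value $c_v$. Therefore $\ell_{f_i}=c_vn_{f_i}+\ell_v$ with $\ell_v$ independent of $i$.

Any two of the three facets determine $(c_v,\ell_v)$, so this pair is the same at adjacent non-special vertices. We get one affine function for each $\Lambda_j$. It agrees with $\ph$ at all points of $\Omega$ on edges meeting that component, including the vertices given by $Z_j$.

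The four vertices given by (b) are not in an affine plane. Indeed, suppose that $c\ph_0+\ell$ vanishes at $u,v,u+v,z$. Since $\ph_0(u)+\ph_0(v)>\ph_0(u+v)$, we get $c=0$, and then $\ell=0$. So all our affine functions coincide, and by (a) we have $\ph=c+\ell$ on all of $\Omega$. If $c\leq0$, then $\ph-\ell\leq0$ on $\Omega$, hence everywhere. A sublinear function which is nowhere positive is zero, so $\ph$ would be linear.
\end{proof}

\section{The subgroup generated by extremal classes}

This section is devoted to the main result.

\begin{teo}\label{main}
For every $n\geq3$ and every finite abelian group $G$, there is a smooth projective toric variety $X$ of dimension $n$ with $Q(X)\simeq G$.
\end{teo}

Theorem~\ref{interior} will make a chosen set of curves non-extremal. The next result takes care of all the other curves.

\begin{prop}\label{blow}
Let $X_0$ be a smooth projective toric variety of dimension at least $2$, and $\Phi$ a set of fixed points. There is a composition $\pi\colon X\to X_0$ of blow-ups of fixed points over $\Phi$ such that the class of every invariant curve meeting $\pi^{-1}(\Phi)$ is a sum of extremal classes. In particular, if $\Phi$ contains all fixed points, then extremal classes generate $\Se(X)$.
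\end{prop}

\begin{proof}
Fix an ample divisor $H$, and an integer $k$ with $k>8H\cdot C$ for all invariant curves $C\subset X_0$. Blow up each $p\in\Phi$. Then, for each invariant curve $C\ni p$, blow up $k$ times in succession the point over $p$ on the strict transform of $C$. Let $e_p$ and $e_{p,C,j}$ be the pull-backs to $X$ of the classes of lines in the exceptional divisors, and put $e_{p,C,k+1}=0$. An invariant curve meeting $\pi^{-1}(\Phi)$ has one of the classes
\begin{align*}
&(1)\quad \pi^*[C]-\textstyle\sum_{p\in C\cap\Phi}\bigl(e_p+\sum_je_{p,C,j}\bigr),\quad C\cap\Phi\neq\emptyset,\\
&(2)\quad e_p-e_{p,C,1}-e_{p,C',1},\quad C\neq C',\\
&(3)\quad e_{p,C,j}-e_{p,C,j+1},
\end{align*}
or a class $e_{p,C,j}$, which is a sum of classes of type (3). We show that the classes (1), (2), (3) are extremal.

Subtracting exceptional divisors from $\pi^*H$, we can give the classes $e_p$, $e_{p,C,j}$ arbitrary rational degrees $m_p$, $m_{p,C,j}$. Take $m_p=1/4$, and let each sequence $(m_{p,C,j})_j$ be positive and strictly decreasing, with sum less than $1/8$. Then all invariant curves have positive degree. We can make any one of the listed classes have degree zero, while all other classes of invariant curves stay positive:
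\begin{itemize}
\item for (1), change one sequence $(m_{p,C,j})_j$, keeping it strictly decreasing with terms in $(0,1/8)$; its sum can be any rational number in $(0,k/8)$;
\item for (2), arrange that $m_{p,C,1}$ and $m_{p,C',1}$ exceed the other first terms at $p$, and lower $m_p$ to their sum;
\item for (3), make two consecutive terms equal, or make the last term zero.
\end{itemize}
The nef divisor so obtained cuts out the ray of the given class.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Since $Q(X\times\pr r)\simeq Q(X)$ and $Q(\pr3)=0$, we may assume that $n=3$ and $G=\bigoplus_{j=1}^s\Z/m_j$ with $s\geq1$ and $m_j\geq2$.

Blowing up fixed points of $\pr3$, we get a fan with $s$ maximal cones $\langle u_j,v_j,y_j\rangle$, no two of which have a common generator. Make successive star subdivisions at
\[ x_j=u_j+v_j,\quad x_j+y_j,\quad x_j+2y_j,\quad\dots,\quad x_j'=x_j+m_jy_j. \]
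These are blow-ups of invariant curves. Consider the $4s$ walls
\begin{equation}\label{walls}
\langle u_j,x_j\rangle,\quad\langle x_j,v_j\rangle,\quad\langle v_j,x_j'\rangle,\quad\langle x_j',u_j\rangle.
\end{equation}
On the unit sphere they form $s$ closed curves, which bound disjoint closed discs.

Blow up all fixed points, and then all fixed points of the result. Let $\Gamma$ be the set of maximal cones containing one of the walls (\ref{walls}). The two cones of $\Gamma$ along such a wall form a quadrilateral on the sphere, and two of these quadrilaterals meet at most in a common end of their walls. So the special walls are exactly (\ref{walls}), and the union $|\Gamma|$ consists of $s$ disjoint necklaces of four quadrilaterals.

The complement of $|\Gamma|$ has one outer and $s$ inner components. Every special generator is in the closure of some component. The generators $u_j,v_j,x_j,x_j'$ are in the closures of both the outer and the $j$-th inner component.

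Now blow up every stratum whose cone has dimension at least 2 and is not a face of a cone of $\Gamma$, first the points and then the curves. Call the result $Y$. Its fan contains $\Gamma$, and every cone outside the faces of $\Gamma$ has a non-special generator. Hence the $\Lambda_j$ correspond to the components of the complement of $|\Gamma|$, and $Z_j$ consists of the special generators in the closure of the $j$-th component. So the hypotheses of theorem~\ref{interior} hold.

Let $X_0$ be given by that theorem. Apply proposition~\ref{blow}, with $\Phi$ the set of fixed points whose cones are not in $\Gamma$, to obtain $X$. The classes of the special walls lie in the interior of $\NE(X)$, so they are not extremal. The class of every other wall is a sum of extremal classes. Since each extremal class is the class of a wall, $Q(X)$ is the quotient of $\A(X)$ by the classes of the non-special walls.

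We compute this quotient with proposition~\ref{pres}. It is a direct sum over $j$, so we drop the index. Put $\alpha=[u,x]$, $\beta=[v,x]$, $\alpha'=[u,x']$, $\beta'=[v,x']$. Recall that $u,v,y$ is a basis, $x=u+v$ and $x'=u+v+my$. The relations are
\[ \begin{array}{ll}
\text{at }x:&\alpha=\beta,\\
\text{at }u:&\alpha+\alpha'=0,\quad m\alpha'=0,\\
\text{at }v:&\beta+\beta'=0,\quad m\beta'=0,\\
\text{at }x':&\alpha'=\beta',\quad m\beta'=0.
\end{array} \]
They define $\Z/m$. Hence $Q(X)\simeq G$.
\end{proof}

\noindent\emph{Remark:} on the threefold just constructed, an effective class with non-zero image in $Q(X)$ has a special wall as a summand. It therefore lies in the interior of $\NE(X)$.

\smallskip

The theorem has an application to Fano manifolds. It uses the known operation of repeating homogeneous coordinates \cite{bbcg}.

\begin{cor}\label{fano}
Every finite abelian group is $Q(X')$ for some smooth toric Fano variety $X'$. For every $m\geq2$ there is a smooth toric Fano variety whose index is prime to $m$, and all of whose extremal rays have length divisible by $m$.
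\end{cor}

\begin{proof}
Let $X$ be smooth and projective, and choose an ample divisor $L=\sum j_xV(x)$ with all $j_x\geq1$. Write $X$ as the GIT quotient, with respect to $L$, of an affine space whose coordinates have weights $[V(x)]\in\Pic X$ \cite[chapters 14 and 15]{cls}. Replace the coordinate $x$ by $j_x$ coordinates of the same weight, and let $X'$ be the new quotient.

The set of weights is unchanged. Hence so are the GIT chamber of $L$ and the bases of $\Pic X$, formed by weights, whose cones contain it. The unstable locus still has codimension at least two. Thus $X'$ is smooth and projective, with the same Picard lattice and nef cone as $X$, and $-K_{X'}=L$. So $X'$ is Fano and $Q(X')\simeq Q(X)$.

If $Q(X)\simeq\Z/m$, lift the surjection $\A(X)\to\Z/m$ to an invariant divisor $D$. Carry out the construction with $D+kmL$, $k\gg0$, in place of $L$. Then the anticanonical degree modulo $m$ is surjective on $\A(X')$ and zero on all extremal classes.
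\end{proof}

\noindent\emph{Question:} what is the least Picard number for which extremal classes fail to generate $\Se(X)$? It is at most 8 by proposition~\ref{eight}, and at least 4 by the classification of smooth toric varieties with Picard number at most 3 (see \cite{bat}).

\section{Non-projective varieties}

We begin with primitive relations.

\begin{teo}\label{five}
There is a smooth complete toric fivefold $Z$, with Picard number $7$, all of whose primitive relations have degree at most $0$. For every $n\geq5$, the cone $\NE(Z\times\pr{n-5})$ is not spanned by primitive relations.
\end{teo}

\begin{proof}
Let $a_1,a_2,a_4,a_5,t$ be a basis of $N$. Define $a_3$, $a_6$ and $b_1,\dots,b_6$ by
\[ a_1+a_2+a_3=-t,\qquad a_4+a_5+a_6=-2t,\qquad b_i=a_i+t. \]
Put $R=\{1,2,3\}$ and $R'=\{4,5,6\}$. Draw arrows $1\to2\to3\to1$, $4\to5\to6\to4$, and $j\to i$ for all $j\in R'$, $i\in R$.

Modulo $t$, the $a_i$ generate the fan of $\pr2\times\pr2$. Each of its maximal cones has four indices, which the arrows order totally as $i_1\to i_2\to i_3\to i_4$. Write the points above this cone as $\sum\alpha_la_{i_l}+\tau t$ with $\alpha_l\geq0$. Triangulate the region $0\leq\tau\leq\sum\alpha_l$ by the \emph{middle cones}
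\[ \langle a_{i_1},\dots,a_{i_l},b_{i_l},\dots,b_{i_4}\rangle,\qquad l=1,\dots,4. \]
These staircase triangulations agree on common faces. As $-t=a_1+a_2+a_3$, the regions $\tau\leq0$ together form the three \emph{lower cones} $\langle a_1,a_2,a_3,a_j,a_{j'}\rangle$, with $j,j'\in R'$. As $t=b_4+b_5+b_6$, the regions $\tau\geq\sum\alpha_l$ together form the three \emph{upper cones} $\langle b_4,b_5,b_6,b_i,b_{i'}\rangle$, with $i,i'\in R$. Each of these cones is generated by a basis. This defines a smooth complete $Z$ with 12 generators.

We claim that its primitive relations are exactly
\begin{gather*}
a_l+b_k=a_k+b_l\quad\text{for }k\to l,\\
a_4+a_5+a_6=2(a_1+a_2+a_3),\qquad b_1+b_2+b_3=2(b_4+b_5+b_6).
\end{gather*}
The right sides span cones. The left sides do not, and none of them contains another. Suppose that $F=\{a_i\}_{i\in I}\cup\{b_j\}_{j\in J}$ contains no left side. In particular no arrow goes from $J$ to $I$.

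If $I\cup J$ contains neither $R$ nor $R'$, then $F$ lies in a middle cone. Suppose $I\cup J\supset R$. If $J$ met $R$, following the arrows would give $R\subset J$, which is excluded. So $R\subset I$ and $J\cap R=\emptyset$. As $R'$ points to $R$, we get $J=\emptyset$, and $F$ lies in a lower cone. Symmetrically, if $I\cup J\supset R'$ then $I=\emptyset$ and $F$ lies in an upper cone. This proves the claim.

The primitive relations have degrees $0$ and $-3$, while the class $a_1+a_2+b_3=0$ lies in $\NE(Z)$ and has degree $3$. So $K_Z$ is non-negative on all primitive relations without being nef. The same holds for its pull-back to $Z\times\pr{n-5}$.
\end{proof}

\noindent\emph{Remark:} no primitive collection of $Z$ has sum zero, whereas a smooth projective toric variety always has such a collection \cite{bat}. We do not know whether primitive relations span $\NE(X)$ for all smooth complete $X$ of dimension 3 or 4.

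\smallskip

We now turn to contractible classes. They correspond to elementary contractions; see \cite[lemma 2.6]{cas} and \cite[remark 2.1]{fs5}.

\begin{teo}\label{none}
There is a smooth complete toric variety of dimension $16$ with no contractible class.
\end{teo}

We first construct the fan. On $\Z/7$, write $i\to j$ if $j-i\in\{1,2,4\}$. For every arrow $i\to j$, the element $c=i+4(j-i)$ satisfies $i\to c\to j$. Let $\K$ be the family of subsets which are totally ordered by the arrows. The whole set is not in $\K$, since $0\to1\to3\to0$.

Let $e_i$ be the images of the standard basis in $\Z^7/\Z(1,\dots,1)$. A class in $\R^7/\R(1,\dots,1)$ has a unique representative $z$ with $\{i: z_i>0\}\in\K$ and $\{i: z_i\geq0\}\notin\K$. Hence the cones
\[ \langle e_i\ (i\in I),\ -e_j\ (j\in J)\rangle,\qquad I\cap J=\emptyset,\quad I\in\K,\quad (\Z/7)\smallsetminus J\notin\K, \]
form a smooth complete fan of dimension 6, the Bier fan of $\K$. A wall omits two indices $k,k'$, and its two adjacent generators lie on opposite sides of $z_k=z_{k'}$. Up to exchanging $k$ and $k'$, they are $\{e_k,-e_k\}$, $\{e_k,e_{k'}\}$ or $\{-e_k,-e_{k'}\}$. So the wall relation is $e_k+(-e_k)=0$, or is obtained from $\pm\sum e_i=0$.

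Let $W$ be the product of this fan with the fan of $\pr2$, whose generators we call $f_1,f_2,f_3$. Put $A=\{e_i\}$ and $B=\{-e_i\}\cup\{f_1,f_2,f_3\}$. We have shown:
\begin{itemize}
\item[$(*)$] in a wall relation of $W$, the coefficients on $A$ are all $\geq0$ or all $\leq0$, and the same holds for $B$.
\end{itemize}
Give $A$ the arrows of $\Z/7$. On $B$, put $f_1\to f_2\to f_3\to f_1$ and $f_i\to-e_j$, and order the $-e_j$ totally in any way. Add the vector $0$ to both sets, with an arrow from every element to $0$. In any cone of $W$, the generators from $A$ are totally ordered by the arrows, and so are those from $B$.

Take two copies $W_1,W_2$, and call the pairs $(A_1,B_2)$ and $(A_2,B_1)$ the two \emph{grids}. Given a cone $\sigma$ of $W_1\times W_2$ and a grid, let $a_1\to\dots\to a_r$ and $b_1\to\dots\to b_s$ be the generators of $\sigma$ on the two sides of the grid. Put $a_{r+1}=b_{s+1}=0$. Let $\alpha_i,\beta_j$ be the coordinates along these generators, with partial sums
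\[ S_i=\alpha_1+\dots+\alpha_i,\qquad T_j=\beta_1+\dots+\beta_j. \]
Cut $\sigma$ by all hyperplanes $S_i=T_j$, for both grids. A piece is given, in each grid, by a shuffle $U_1,\dots,U_{r+s}$ of the sequences $(S_i)$ and $(T_j)$. With $U_0=0$, we have the identity
\begin{equation}\label{shuffle}
\sum_i\alpha_ia_i+\sum_j\beta_jb_j=\sum_l(U_l-U_{l-1})\,g_l.
\end{equation}
Here $g_l=a_i+b_j$, where $S_i$ and $T_j$ are the first terms of each kind from position $l$ on; the index is $r+1$ or $s+1$ if there is no such term. The $g_l$ of the two grids generate the piece, and they form a basis of the lattice of $\sigma$. The subdivisions agree on faces, so we obtain a smooth complete fan $\Sigma$ of dimension 16.

The generators of $\Sigma$ are the non-zero sums $a+b$ in the two grids. Call $a+b$ and $a'+b'$, in the same grid, \emph{crossed} if $a\to a'$ and $b'\to b$. A set of generators spans a cone exactly when their summands lie in a cone of $W_1\times W_2$ and no two of them are crossed.

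Call $g_l$ a \emph{corner} if one of $U_{l-1},U_l$ is an $S_i$ and the other is a $T_j$. When $\sigma$ is maximal, the wall opposite to a corner meets the interior of $\sigma$.

\begin{proof}[Proof of theorem \ref{none}]
Suppose that a wall $\tau'$ of $\Sigma$ has contractible class $\gamma$, with positive and negative supports $P$ and $P^-$. By theorem~\ref{contr} with $L=\{w\}$, we reach a contradiction if we find a generator $w\notin P\cup P^-$ such that $P^-\cup\{w\}$ spans a cone and $w$ is crossed with an element of $P$.

\smallskip

\noindent\emph{Case 1: $\tau'$ meets the interior of a maximal cone of $W_1\times W_2$.} Crossing $\tau'$ exchanges two adjacent terms of a shuffle. So $\gamma$ is
\[ (a'+b)+(a+b')=(a+b)+(a'+b'),\qquad a\to a',\quad b\to b', \]
where $a'$ and $b'$ may be zero. There is a non-zero $c$, in the same copy of $A$, with $a\to c\to a'$. The generator $w=c+b$ spans a cone with $P^-$ and is crossed with $a+b'$. This is a contradiction.

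\smallskip

\noindent\emph{Case 2: $\tau'$ lies in a wall $\tau$ of $W_1\times W_2$.} By symmetry, assume that the relation $\bar\gamma$ of $\tau$ is supported on $W_1$. Let $x_1,x_2$ be the generators adjacent to $\tau$. The maximal cone of $\Sigma$ adjacent to $\tau'$ on the side of $x_i$ is obtained by inserting the partial sum for $x_i$ into a shuffle of $\tau'$. It goes immediately after the preceding sum of its kind, or at the start if there is none. Make both insertions, in either order if they fall in the same place. Applying (\ref{shuffle}) to the coefficients of $\bar\gamma$ gives the relation $\gamma$.

Every corner of these enlarged shuffles has coefficient $\leq0$ in $\gamma$. Indeed, it is a corner of one of the two maximal cones adjacent to $\tau'$. If it belonged to $P$, theorem~\ref{contr} would show that the opposite wall of that cone also has class $\gamma$. This contradicts case~1.

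In each grid, the partial sums from $W_2$ are zero, and by $(*)$ those from $W_1$ are monotone. The condition on corners says that a negative sum is never immediately followed by a sum from $W_2$, and a positive sum is never immediately preceded by one. This leaves two possibilities for each grid.
\begin{itemize}
\item The coefficients of $\bar\gamma$ in the grid are $\leq0$. Then the negative sums come after all sums from $W_2$. The terms of $\gamma$ in this grid are just those of $\bar\gamma$, so they are generators of $W_1$.
\item The coefficients are $\geq0$ and not all zero. Then the positive sums occupy consecutive positions. The elements of $P$ in this grid are the $x+y$, where $x$ has positive coefficient in $\bar\gamma$ and $y$ is one fixed generator of $W_2$, or $0$. The only element of $P^-$ in this grid is $y$, and there is none if $y=0$.
\end{itemize}

Suppose that $\bar\gamma$ has a positive coefficient at some $x\in A_1$, and let $y\in B_2\cup\{0\}$ be as above. Choose $w$ among the generators $f_i$ of $W_2$ with $w\to y$. The set $P^-\cup\{w\}$ involves at most two of the $f_i$ of $W_2$ and has no crossed pair, so it spans a cone. But $w=0+w$ is crossed with $x+y\in P$.

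Otherwise $\bar\gamma\leq0$ on $A_1$, and $\bar\gamma$ has a positive coefficient at some $x\in B_1$. Let $y\in A_2\cup\{0\}$ be as above. No element of $P^-$ other than $y$ involves $W_2$. Choose $w\in A_2$ with $w\to y$. Again $P^-\cup\{w\}$ spans a cone, and $w=w+0$ is crossed with $y+x\in P$.

In both situations $w\notin P\cup P^-$, and we have the required contradiction.
\end{proof}

\end{document}
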